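\documentclass[aps,prb,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Complete determination of the hole $g$-factor in bismuth far from the quantum limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum oscillations are usually held to give the ratio $M$ of the Zeeman to the cyclotron energy only through $\cos\pi M$, unless the field is rotated or raised to the quantum limit. We prove that charge neutrality removes this ambiguity in bismuth. For the field along the trigonal axis and generic parameters, the positions of the hole Shubnikov-de Haas minima below any field, however small, determine $|M|$ for both holes and electrons. The pockets are taken to be ellipsoidal, but their masses and $g$-factors may be unknown functions of energy and field. We also obtain a formula for $M^2$ at finite field with an explicit error bound, and show that the doublet spacing contains a $B^{5/2}$ term besides the known $B^2$ term. This term has the sign and size needed to account for the difference between the published values $M=2.16$ and $M=2.12$.
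\end{abstract}

\maketitle

In this paper we show that the $g$-factor of the holes in bismuth is fixed without ambiguity by oscillations at low fields and in a single direction. Bismuth has one hole pocket and three electron pockets, and the latter are equivalent when the field is along the trigonal axis. Since electrons and holes must remain equal in number, the Fermi level moves as the field is swept. The quantity of interest is $M=\epsilon_Z/\hbar\omega_c$. It enters the Lifshitz-Kosevich formula only through the factors $\cos\pi pM$ of the harmonics $p=1,2,\dots$, so that the values $\pm M+2j$ with integer $j$ cannot be told apart~\cite{Shoenberg}. We call these values \emph{aliases}. The ambiguity of the spin factor remains an obstacle in interpreting quantum oscillations~\cite{Fominykh}.

For the holes in bismuth the choice among aliases has relied on high fields. Smith, Baraff and Rowell fitted a band model to data up to 8.8~T and found $M_h$ close to 2~\cite{Smith}. Bompadre \emph{et al.}~\cite{Bompadre} took the fractional part from doublets whose spacing grows as $B^2$, and the integer part from the unsplit last minimum near 9~T. They obtained $M_h=2.16(2)$, or $g=35.3(4)$ in their convention $\epsilon_Z=g\hbar eB/m_0$. The accepted value, $2.12$, is due to Zhu \emph{et al.}~\cite{Zhu}, who rotated fields up to 12~T in three planes and described the spectrum with a model containing fourteen parameters. Fuseya \emph{et al.}\ explained this value by multiband $\mathbf{k}\cdot\mathbf{p}$ theory~\cite{Fuseya}.

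That the motion of the Fermi level displaces the oscillations is well known. It is included numerically in Refs.~\cite{Smith,Zhu,Sharlai} and is seen as a wobbling of the index plot~\cite{Wobble}. For one band at fixed density it was treated by Gurevich and Efros~\cite{Gurevich}, and its dependence on $M$ has been used in simulations of Bi$_2$Se$_3$~\cite{Fauque,Mukho}. Curvature of index plots has also been related to the zero-field susceptibility~\cite{Gao}. What we add is a proof that this motion determines $M$ completely, with no quantum limit, no rotation and no knowledge of either dispersion law, together with formulas for extracting it.

We write the Fermi wave vector along the field, for the subband with Landau index $\nu=0,1,\dots$ and spin $s=\pm1$, as
\begin{equation}
k^2=A_i\left[F_i-B\left(\nu+\tfrac12+\tfrac12 sM_i\right)\right],\quad i=h,e.
\label{model}
\end{equation}
Here $A_i>0$, $F_i>0$ and $M_i$ are arbitrary infinitely differentiable functions of $B^2$ and of the chemical potential $\mu$, which is measured from its zero-field value. We assume only that $\partial_\mu F_h<0<\partial_\mu F_e$ and that the total density of states is positive. Eqn.~(\ref{model}) contains the parabolic and two-band models and the model of Ref.~\cite{Smith}. It also contains the extended Dirac model of Ref.~\cite{Zhu}, whose dispersion relation, solved for $k^2$, has $F_e$ linear in $B^2$ and $M_e$ linear in $\mu$.

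The sign of $M_i$ merely labels the spins. A superscript 0 will denote values at $\mu=B=0$. The oscillation frequencies are $f_i=F_i^0$, and we put
\[
r=\frac{f_e}{f_h},\quad X=\frac{f_h}{B},\quad x=\frac{F_h}{B},\quad y=\frac{F_e}{B},
\]
and $c_i=\cos\pi M_i$. Until stated otherwise the crystal is perfect and $T=0$. A hole minimum in the resistance marks a field at which $k=0$ for a hole subband~\cite{Bompadre}.

An occupied subband holds $eBk/2\pi^2\hbar$ carriers per unit volume. With $\kappa=\frac13(A_h/A_e)^{1/2}$, neutrality therefore reads
\begin{equation}
\begin{gathered}
S(y,M_e)=\kappa\,S(x,M_h),\\
S(x,M)=\sum_{\nu,s}\left(x-\nu-\tfrac12-\tfrac12sM\right)_+^{1/2},
\end{gathered}
\label{neutral}
\end{equation}
where only positive arguments contribute. The limit $B\to0$ gives $\kappa^0=r^{3/2}$.

Let us compare two neighboring nonnegative aliases. They have the form $\ell\pm d$, with $\ell\ge1$ an integer and $0<d\le1$. The levels $\nu\ge\ell$ of the lower spin ladder of either one coincide with the upper ladder of the other. The two spectra thus differ only in $\ell$ unpaired levels, located at $u_\nu\mp d/2$ with $u_\nu=\nu-(\ell-1)/2$ and $0\le\nu<\ell$. For $x$ above these levels,
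\begin{equation}
S(x,\ell+d)-S(x,\ell-d)=\sum_{\nu=0}^{\ell-1}\int_{u_\nu-d/2}^{u_\nu+d/2}\!\frac{du}{2\sqrt{x-u}}.
\label{alias}
\end{equation}

This comparison has two consequences. First, counting unsplit minima does not finish the determination. For $\ell=2$ both aliases give exactly one unsplit minimum, so the count made in Ref.~\cite{Bompadre} admits $M_h=1.84$ as well as $2.16$. Second, the right side of Eqn.~(\ref{alias}) is strictly positive. Aliases have the same levels near the Fermi energy, but they hold different numbers of carriers, and the Fermi level responds to the difference at every field. The difficulty is to show that the unknown functions in Eqn.~(\ref{model}) cannot imitate this response.

For this purpose we split $S$ by means of the Hurwitz zeta function, a standard device for the magnetized electron gas~\cite{Dib}. The properties of $\zeta$ used below are collected in Ref.~\cite{DLMF}. Let $Z(z)=\zeta(-\frac12,\{z\})$, where $\{z\}$ is the fractional part. The recurrence $\zeta(-\frac12,z)-\zeta(-\frac12,z+1)=\sqrt z$ gives $S=P+U$ exactly for $x>(|M|-1)/2$, with
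\begin{align}
P(x,c)&=\sum_sZ\left(x-\tfrac12-\tfrac12sM\right)\nonumber\\
&=\sum_{p=1}^\infty\frac{(-1)^p\cos\pi pM}{\sqrt2\,\pi p^{3/2}}\cos\Big(2\pi px-\frac{3\pi}4\Big),
\label{P}\\
U(x,M)&=-\sum_s\zeta\left(-\tfrac12,\,x+\tfrac12+\tfrac12sM\right)\nonumber\\
&=\frac43x^{3/2}+\frac{M^2-1/3}{8\sqrt x}+O(x^{-5/2}).
\label{U}
\end{align}
The periodic part $P$ depends on $M$ only through $c=\cos\pi M$. The smooth part $U$ contains the familiar sum of Pauli and Landau terms, and its expansion proceeds to all orders in steps of $x^{-2}$.

The function $Z$ is continuous and has zero mean. It has a square-root onset of unit coefficient to the right of each integer and a finite slope to the left. It is strictly concave on $[0,1]$, because $Z''=-\frac14\zeta(\frac32,z)$. Its graph therefore lies above the triangle joining its end points to its maximum, and the zero mean implies
\begin{equation}
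Z(0)+Z(z)<0\quad\text{for all }z.
\label{negative}
\end{equation}

Multiplying Eqn.~(\ref{neutral}) by $B^{3/2}$, we obtain
\begin{equation}
R(\mu,B)+B^{3/2}\left[P(y,c_e)-\kappa P(x,c_h)\right]=0,
\label{split}
\end{equation}
where $R=B^{3/2}[U(y,M_e)-\kappa U(x,M_h)]$ has an asymptotic Taylor series in $\mu$ and $B^2$:
\begin{align}
R={}&\tfrac43\left(F_e^{3/2}-\kappa F_h^{3/2}\right)\nonumber\\
&+\frac{B^2}8\left[\frac{M_e^2-\frac13}{\sqrt{F_e}}-\kappa\,\frac{M_h^2-\frac13}{\sqrt{F_h}}\right]+O(B^4).
\label{R}
\end{align}
At the origin $R=0$, and $D=\partial_\mu R$ is proportional to the total density of states, so $D>0$. Since $Z'$ is bounded below, the $\mu$ derivative of the second term of Eqn.~(\ref{split}) is bounded below by $-O(B^{1/2})$. For small $B$ there is thus a unique continuous root near zero,
\begin{equation}
\mu=\frac{B^{3/2}}D\left[\kappa P(x,c_h)-P(y,c_e)\right]+O(B^2).
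\label{mu}
\end{equation}

We can now state the main result.

\emph{Consider two spectra of the form (\ref{model}), in each of which $M_h^0$ is not an integer (the hole minima are doublets) and $c_e^0\neq0$ (the electrons are not at a spin zero). Let $r$ be irrational for the first, and suppose that the two have the same hole minima below some field $B_*>0$. Then they have the same $f_h$, $f_e$, $c_h^0$, $c_e^0$ and the same}
\begin{equation}
\Lambda=(M_h^0)^2-\frac13-\frac{(M_e^0)^2-1/3}{r^2}.
\label{Lambda}
\end{equation}
\emph{They also have the same $|M_h^0|$ and $|M_e^0|$ if any one of the following holds: (a) $|M_e^0|\le1$ in both; (b) $A_i$, $F_i$ and $M_i$ are independent of $B$ in both; (c) $r$ lies outside a countable set that depends only on $M_h^0$ and $M_e^0$ of the first.}

Some condition on $r$ is necessary. If $\kappa=1$ and $M_e=M_h$, then $x=y$ whatever the common value of $M$, and aliases are indistinguishable at low fields. The proof has three steps, in which a tilde marks the second spectrum.

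The first step recovers the frequencies and spin factors. By Eqn.~(\ref{mu}), $x=X+O(B^{1/2})$ and $y=rX+O(B^{1/2})$. The values of $X$ at the minima therefore approach the two distinct progressions $x_{\nu s}=\nu+\frac12+\frac12sM_h^0$. Their density in $1/B$ fixes $f_h$, and their offsets fix $c_h^0$. We choose the sign of $\tilde M_h$ so that $\tilde M_h^0=M_h^0+2j$ with $j$ an integer.

At a minimum of spin $s$ the periodic hole term equals
\[
p_s=Z(0)+Z(sM_h).
\]
This is negative by Eqn.~(\ref{negative}), and it is a smooth function of $\mu$ and $B$ because $M_h^0$ is not an integer. Inserting Eqn.~(\ref{mu}) into $x=F_h/B$ gives
\begin{equation}
2\sqrt X\,(X-x_{\nu s})=w\left[p_s^0-\frac{P(rx_{\nu s},c_e^0)}{r^{3/2}}\right]+o(1),
\label{first}
\end{equation}
with $w=2\kappa^0f_h^{1/2}|\partial_\mu F_h|^0/D>0$. The left side is the same for both spectra.

As a sequence in $\nu$, the right side of Eqn.~(\ref{first}) has Fourier components only at multiples of $r$ modulo 1. The component at $r$ itself is nonzero, since $c_e^0\ne0$. Hence $r$ is a multiple of $\tilde r$ modulo 1, so $\tilde r$ is irrational, and by symmetry $\tilde r$ is a multiple of $r$ modulo 1. This requires $\tilde r\equiv\pm r$. Averaging over $\nu$ now removes $P$ and gives $\tilde w=w$. Since the points $rx_{\nu s}$ are dense modulo 1,
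\[
r^{-3/2}P(\theta,c_e^0)=\tilde r^{-3/2}P(\pm\theta+\text{const},\tilde c_e^0)
\]
for all $\theta$. The square-root onsets must face the same way, so the sign is positive. Their coefficients in $P$ add up to 2 in each period, so $\tilde r=r$. The constant then vanishes, and the first harmonic gives $\tilde c_e^0=c_e^0$.

The second step shows that the two spectra agree to all orders. Fix $s$. At small $B$ the minimum $(\nu,s)$ of the first spectrum is the minimum $(\nu-sj,s)$ of the second, so at this field
\begin{equation}
\tilde F_h-\tfrac12sB(\tilde M_h-2j)=F_h-\tfrac12sBM_h .
\label{match}
\end{equation}
The left side is evaluated at $(\tilde\mu,B)$ and the right side at $(\mu,B)$. By the implicit function theorem this equation defines a smooth function $\tilde\mu=\psi_s(\mu,B)=O(|\mu|+B^2)$.

For any quantity $G$, put $\Delta G=\tilde G(\psi_s,B)-G(\mu,B)$, regarded as a function of two independent variables $\mu$ and $B$. Subtracting the two versions of Eqn.~(\ref{split}) shows that at the minima
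\begin{align}
&\Delta R-B^{3/2}\Delta(\kappa p_s)\nonumber\\
&+B^{3/2}\Big[P\Big(y+\frac{\Delta F_e}B,\,c_e+\Delta c_e\Big)-P(y,c_e)\Big]=0.
\label{diff}
\end{align}
We claim that the Taylor series of $\Delta R$, $\Delta(\kappa p_s)$, $\Delta F_e$ and $\Delta c_e$ all vanish.

To see this, substitute $B=t^2$ and $\mu=t^3\xi$. The three expressions
\[
\Delta R-t^3\Delta(\kappa p_s),\qquad t\,\Delta F_e,\qquad t^3\Delta c_e
\]
become series in $t$ whose coefficients are polynomials in $\xi$. No cancellation can occur in this substitution, because $\mu^aB^b$ becomes $\xi^at^{3a+2b}$, while $B^{3/2}\mu^aB^b$ becomes $\xi^at^{3a+2b+3}$. If the claim is false, there is a lowest power $t^N$ in the three series, with coefficients $\Pi_0(\xi)$, $\Pi_1(\xi)$, $\Pi_2(\xi)$ that are not all zero.

Take any $\theta$ that is not an onset of $P(\theta,c_e^0)$. Near such a point $P$ is analytic in both arguments. This remains true at $c_e^0=\pm1$, since $P$ is even in the deviation of $M_e$ from an integer. Because $r$ is irrational, there is a sequence of minima along which $y\to\theta$ modulo 1. Along it $\xi$ tends to $\xi(\theta)=[\kappa^0p_s^0-P(\theta,c_e^0)]/D$ by Eqn.~(\ref{mu}), while $\Delta F_e/B$ and $\Delta c_e$ tend to zero by the first step. We apply the mean value theorem to the bracket in Eqn.~(\ref{diff}), divide by $t^N$ and pass to the limit:
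\begin{equation}
\Pi_0(\xi(\theta))+\Pi_1(\xi(\theta))\,\partial_\theta P+\Pi_2(\xi(\theta))\,\partial_cP=0.
\label{limit}
\end{equation}

Between two onsets, $P=\zeta(-\frac12,\theta-b_1)+\zeta(-\frac12,\theta-b_2)$ with constants $b_1$ and $b_2$. Up to a nonzero constant factor, $\partial_cP$ is the difference of the $\theta$ derivatives of these two terms, or their second derivative if $b_1=b_2$. These expressions are analytic for all larger $\theta$, so Eqn.~(\ref{limit}) continues analytically to $\theta\to\infty$. There the continued functions behave as
\[
\xi\propto\theta^{3/2},\qquad\partial_\theta P\propto\theta^{1/2},\qquad\partial_cP\propto\theta^{-1/2},
\]
with nonzero coefficients. The leading exponents of the three terms in Eqn.~(\ref{limit}) are thus congruent to $0$, $\frac12$ and $-\frac12$ modulo $\frac32$. No two can cancel, so all three polynomials vanish. This contradiction proves the claim.

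The third step extracts $M$. All identities in this paragraph are between Taylor series. Since $\Delta F_e=0$ for both spins and $\partial_\mu\tilde F_e\ne0$, we have $\psi_+=\psi_-$. The two equations (\ref{match}) then give $\Delta F_h=0$ and $\Delta M_h=2j$. Hence $\Delta p_s=0$, and $\Delta\kappa=0$ follows from $p_s^0\neq0$. The first line of Eqn.~(\ref{R}) is therefore common to the two spectra. The coefficient of $B^2$ in $\Delta R(0,B)$ is then $-r^2(\tilde\Lambda-\Lambda)/(8\sqrt{f_e})$, so that $\tilde\Lambda=\Lambda$.

In case (a), $c_e^0$ fixes $|M_e^0|$, and $\Lambda$ then fixes $|M_h^0|$. In case (c) we write $\pm\tilde M_e^0=M_e^0+2j'$, and the equality of the two $\Lambda$'s becomes
\[
r^2j(M_h^0+j)=j'(M_e^0+j').
\]
As $M_h^0$ is not an integer, a solution with $j\ne0$ exists only for countably many $r$. For all other $r$ we have $j=0$, and $\Lambda$ fixes $|M_e^0|$ as well.

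In case (b), $\Delta F_h=0$ implies that $\psi_s(0,B)$ has a vanishing series, so we may set $\mu=\tilde\mu=0$. The periodic parts of the two spectra are then equal. By Eqn.~(\ref{alias}), $\Delta R(0,B)$ equals $Bf_e^{1/2}(\Sigma_e-r\Sigma_h)$, where each $\Sigma_i$ is a finite sum of functions $(1-\beta B)^{1/2}$ with integer coefficients. This expression is analytic at $B=0$, so it vanishes identically. Functions with different $\beta$ are linearly independent and $r$ is irrational, hence $\Sigma_e=\Sigma_h=0$. Since $S$ increases strictly from one alias to the next, both values of $|M_i^0|$ agree. The proof is complete.

The last two steps extend to any number of inequivalent pockets, and so to tilted fields. We require that all frequencies be rationally independent, and that the frequencies and spin factors of the other pockets be known. Each further pocket adds a term $\kappa_iP(y_i,c_i)$ to the bracket in Eqn.~(\ref{split}). It therefore adds to Eqn.~(\ref{limit}) two derivative terms of the same form, and one term $\Pi(\xi)P(\theta_i,c_i^0)$ arising from $\Delta\kappa_i$. The limiting phases can be chosen independently. When one of them alone is varied, its $P$ is an affine function of $\xi$, and the growth argument removes its derivative terms. What remains is a polynomial in independent variables, namely $\xi$ and the added $P$'s, so its coefficients vanish. The third step then fixes $\sum_i\pm n_i[(M_i^0)^2-\frac13]/f_i^2$, where the $n_i$ are the relative densities and the sign is that of the charge. This determines every $|M_i^0|$ outside a set of parameters of measure zero.

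The proof uses the exact positions of infinitely many minima. Far less is needed when $\kappa$, $M_h$ and $M_e$ are constants and the $F_i$ do not depend on $B$, as in the model of Ref.~\cite{Smith}. We assume this from now on, leaving the dispersion laws $F_i(\mu)$ arbitrary. Take $M_h\ge0$, let $L$ be its alias in $[0,1]$, and define
\begin{equation}
Q=L^2+8\sqrt x\left[r^{-3/2}S(y,M_e)-S(x,L)\right].
\label{Q}
\end{equation}
Then, with $b=(M_h-1)_+/2$, we have for all $x>b$
\begin{equation}
M_h^2\le Q\le M_h^2\left(1-b^2/x^2\right)^{-1/2}.
\label{bound}
\end{equation}
Indeed, by Eqn.~(\ref{neutral}) the bracket in Eqn.~(\ref{Q}) is $S(x,M_h)-S(x,L)$, which is a sum of the steps (\ref{alias}). In each step the domain of integration is symmetric about $u=0$ and lies in $|u|\le b$. Its length $\ell d$ is one quarter of the increase in $M^2$. By convexity and the Cauchy-Schwarz inequality, the average of $(x-u)^{-1/2}$ and $(x+u)^{-1/2}$ lies between $x^{-1/2}$ and $x^{-1/2}(1-u^2/x^2)^{-1/2}$. Adding the steps proves Eqn.~(\ref{bound}).

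At a hole minimum $x=x_{\nu s}$ is known independently of the alias. The mean value theorem gives $y=rX+\lambda(X-x)$, where $\lambda=-\partial_\mu F_e/\partial_\mu F_h$ is the ratio of the electron and hole cyclotron masses at an energy between $0$ and $\mu$. Once the frequencies, $L$, $\lambda$ and $M_e$ are known, a single minimum therefore gives $Q$. For $M_h=2.12$, already at $x=2.44$ (about 2.5~T), $\sqrt Q$ exceeds $M_h$ by less than 1.4\%, whereas the nearest alias is 11\% away.

One can instead calibrate the Fermi level from the minima themselves. Keeping the $B^2$ term of Eqn.~(\ref{R}) in Eqn.~(\ref{split}) leaves an error $O(B^3)$ in $\mu$, and Eqn.~(\ref{first}) is sharpened to
\begin{equation}
X-x_{\nu s}=w\,\frac{p_s-r^{-3/2}P(y,c_e)}{2\sqrt X}+\frac{w\Lambda}{16X}+O(X^{-2}).
\label{second}
\end{equation}
Here $w=r/(r+\lambda)$ is the share of the holes in the density of states. The first term measures $w$, and the second, which bends the index plot, then measures $\Lambda$.

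The information in $\Lambda$ also survives when $B/T$ is too small for doublets to be resolved. Temperature damps $P$ exponentially, but changes $U$ only by a relative amount of order $(k_BT/\epsilon_F)^2$. Neglecting this change and the damped $P$, and raising Eqn.~(\ref{neutral}) to the power $4/3$, we find
\begin{equation}
\frac{y^2}{r^2}-x^2=\frac\Lambda8+O(x^{-2}).
\label{warm}
\end{equation}
A plot of $y^2$ against $x^2$ is thus a straight line, whose slope and intercept give $r$ and $\Lambda$ without any mass or band gap. In this regime $x$ and $y$ are the phases, counted in periods, of the oscillating grand potential. A measured quantity has phase corrections of its own, which are calculable for the magnetization but depend on the scattering for the resistance.

We now turn to numbers for bismuth. The parameters of Ref.~\cite{Zhu} correspond to $f_h=6.23$~T, $r=1.36$, $w=0.61$ and $M_e=0.77$ at the Fermi level. Those of Ref.~\cite{Smith} give $M_e\approx0.6$, so both satisfy condition (a). The candidates $M_h=0.12$, $1.88$, $2.12$ and $3.88$ then have $\Lambda=-0.46$, $3.06$, $4.02$ and $14.6$. Even if nothing is known about $M_e$ beyond condition (a), $\Lambda$ confines $M_h^2$ to an interval of length $1/r^2=0.54$. This is less than the smallest gap between candidates, $0.96$.

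Consider the doublet at $X\approx4.5$, or 1.4~T, which is resolved in Ref.~\cite{Bompadre}. Relative to $M_h=2.12$, the $\Lambda$ term of Eqn.~(\ref{second}) moves it by about $+12$, $+2.5$ and $-28$~mT for the other three candidates. For comparison, the spacing of that doublet is about 45~mT. For $M_h$ near 2 this term gives the index plot a positive curvature, which is the sign observed there.

Eqn.~(\ref{second}) also corrects the fractional part of $M_h$. Let $\delta$ be the distance from $M_h$ to the nearest integer. The values of $p_s$ for the two members of a doublet differ by $Z(\delta)-Z(1-\delta)=\sqrt\delta+\zeta(\frac12)\delta+O(\delta^3)$. Apart from the electron term, the spacing for small $\delta$ is therefore
\begin{equation}
f_h\,\Delta\Big(\frac1B\Big)\simeq\delta+\frac{w\,(\sqrt\delta-1.46\,\delta)}{2\sqrt X}+O(X^{-3/2}).
\label{doublet}
\end{equation}
The spacing in field thus has a $B^{5/2}$ term besides the $B^2$ term, and a purely quadratic fit overestimates $\delta$.

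Such a fit gives most weight to the doublets at $X\approx1.5$ and $2.5$, where the extra term in Eqn.~(\ref{doublet}) is $0.04$ and $0.03$. The slope reported in Ref.~\cite{Bompadre} corresponds to an apparent $\delta=0.164$. After the correction it gives $\delta\approx0.12$--$0.13$, in agreement with Ref.~\cite{Zhu}. This comparison assumes that the electron oscillations are strongly damped, as was reported for those samples. If they are not, they add a term of comparable size and of either sign to each doublet.

These results have two limitations. First, we report no measurement and have not refitted the individual minima, so the accepted numerical value of $M_h$ is not revised. In a real crystal broadening ends the sequence of resolved minima, and Eqns.~(\ref{Q})--(\ref{warm}) must take the place of the limit $B\to0$. Second, Eqn.~(\ref{model}) omits exchange effects, departures from ellipsoidal shape, and any variation of $M$ over a pocket. For the holes we expect the last to be of the order of the ratio of the Fermi energy to the direct gap, about 5\%, which would change $\Lambda$ by roughly $0.5$. This is an estimate and not a bound. It is small on the scale that fixes the integer 2, but it is half the gap between $1.88$ and $2.12$. Rotation remains a useful check on that last choice.

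In conclusion, the ambiguity of the $g$-factor belongs to the approximation of a fixed Fermi level. The Landau levels that distinguish one alias from another lie far from the Fermi energy at low fields, but the carriers in them still count toward neutrality. For ellipsoidal pockets with generic parameters, we have proved that no choice of dispersion laws can conceal this contribution. The hole minima along the trigonal axis then determine the full spin splitting of both holes and electrons, and in bismuth the signal is already a sizable fraction of the doublet spacing at one sixth of the quantum-limit field.

\end{document}
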